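\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\renewcommand{\theparagraph}{\arabic{paragraph}}
\newtheorem*{mainthm}{Main theorem}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{A short proof of the tubed embedding theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Petrunin, a manifold of bounded geometry embeds isometrically in a Euclidean space with positive reach exactly when its volume growth is uniformly polynomial.
We give a short proof that avoids the Krauthgamer--Lee theorem and uses Nash's theorem only as a statement about closed manifolds.
\end{abstract}

\section*{Introduction}

\paragraph{}\label{par:def}
Throughout, $(M,g)$ is a complete connected smooth Riemannian manifold of dimension $n$, and smooth means $C^\infty$.
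We write $|x-y|_M$ for the distance and $B(x,R)$ for the open ball.

The manifold has \emph{bounded geometry} if its injectivity radius is positive and its curvature tensor is bounded together with each of its covariant derivatives.
A \emph{growth polynomial} of $M$ is a polynomial $p$ such that no ball of radius $R$ has volume greater than $p(R)$;
if there is one, then $M$ has \emph{uniformly polynomial growth}.
Finally, a smooth embedding $f\colon M\to\RR^d$ is \emph{tubed} if $f(M)$ is closed and, for some $\tau>0$, every point at distance less than $\tau$ from $f(M)$ has only one nearest point in $f(M)$.

\paragraph{}\label{par:main}
The following result is due to Anton Petrunin \cite[\S2]{petrunin}, except for the formula for $d$;
he shows that $d$ is controlled by $n$ and a growth polynomial.

\begin{mainthm}
Let $M$ have bounded geometry.
An isometric tubed embedding of $M$ into some $\RR^d$ exists if and only if $M$ has uniformly polynomial growth.

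If $M$ has a growth polynomial of degree $k$, then one can take
\[d=12k+1+18^n\cdot(3n^2+17n+16).\]
\end{mainthm}

\paragraph{Earlier work.}
The proof in \cite{petrunin}, the only one we know of, has two difficult ingredients.
The first is the theorem of Robert Krauthgamer and James Lee \cite{KL} that graphs of polynomial growth are subgraphs of lattices with diagonals.
That theorem, as well as its refinement by Anton Bernshteyn and Jing Yu \cite{BY}, is proved with padded decompositions and the Lov\'asz local lemma;
a recent related construction by Ryo Fukano \cite{fukano} also uses the local lemma.
The second is a version of Nash's theorem with uniform bounds, obtained by revisiting the choices made in Parts C and D of \cite{nash}.

We replace each ingredient by a short complete argument.
The only deep result quoted is the usual Nash theorem for closed manifolds (\S\ref{par:nash});
this is to be expected, since the main theorem asserts in particular that closed manifolds embed isometrically.
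Two standard facts, about normal coordinates and nearest-point projections, are recalled in \S\ref{par:charts} and \S\ref{par:only-if}.

\paragraph{About the proof.}
The ``only if'' part is a packing argument (\S\ref{par:only-if}).
For the ``if'' part we keep Petrunin's plan:
find a short map that holds distant points apart, and make up the missing metric with the help of Nash's theorem.
The steps are carried out differently.

In \S\S\ref{par:cone}--\ref{par:separation} we separate distant points, one coordinate and one scale at a time.
Each coordinate is simply a Lipschitz function that leaves the fewest pairs unseparated.
Comparing it with its truncations by cones shows that few pairs are left in \emph{every} ball.
This use of minimality is modeled on the minimal separating sets of Panos Papasoglu \cite{papasoglu}, and the repeated squaring of the scale comes from \cite{KL}.
The resulting proposition is a weak form of the results of \cite{KL,BY}; only its proof is new.

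In \S\ref{par:uniform} we get uniform embeddings of the charts of $M$ into a sphere.
If there were no uniform bound, then a sequence of worse and worse charts could be realized as slices of one closed manifold of dimension $n+1$, and Nash's theorem for that manifold would give a bound.
The device of passing a smooth curve through a rapidly converging sequence is borrowed from the special curve lemma; see Andreas Kriegl and Peter Michor \cite[2.8]{KM}.

In \S\S\ref{par:formula}--\ref{par:tube} a single formula glues these maps into the required embedding.
The gluing is Nash's twist (see \cite[Section 2]{petrunin-nash}) with a sphere in place of the circle;
as in \cite[Part D]{nash} and \cite{petrunin}, the charts are colored to keep the dimension finite.

\section*{Charts and nets}

\paragraph{Charts.}\label{par:charts}
From now on $M$ has bounded geometry.
We use this only through the following fact; see \cite[Theorem A]{eichhorn} or \cite[Theorem 2.5]{schick}.
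\textit{There is $r>0$ such that normal coordinates are defined on every ball $B(x,r)$, and in these coordinates
\[\tfrac12\cdot g_0\le g\le 2\cdot g_0,\]
where $g_0$ is the Euclidean metric;
moreover, for each $j$, the partial derivatives of order $j$ of the components of $g$ are bounded independently of $x$.}

Rescaling $M$ affects neither the degree of a growth polynomial nor the existence of an isometric tubed embedding into $\RR^d$.
So we assume that $r=5$.

A tensor field, or a family of fields, will be called \emph{uniformly smooth} if for each $j\ge0$ the covariant derivatives of order $j$ have a common bound.
The Christoffel symbols of our charts are bounded with all their derivatives, so it is equivalent to bound the partial derivatives in the charts.

\paragraph{Net.}\label{par:net}
Fix a maximal set $V\subset M$ with pairwise distances at least~$1$.
The unit balls centered at $V$ cover $M$, and the balls of radius $\tfrac12$ are disjoint.
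For balls of radius at most $5$, the volume is within a factor $2^{n/2}$ of the Euclidean one.
Comparing volumes, we get two statements.
\begin{enumerate}
\item[(i)] \textit{$M$ has a growth polynomial of degree at most $k$ if and only if, for some $A$, every ball of radius $R\ge1$ contains at most $A\cdot R^k$ points of $V$.}
\item[(ii)] \textit{Every ball of radius $4$ contains at most $N=18^n$ points of $V$.}
\end{enumerate}
Coloring the points of $V$ one by one, we get a third.
\begin{enumerate}
\item[(iii)] \textit{If every ball of radius $R$ contains at most $J$ points of $V$, then $J$ colors suffice to give different colors to any two points of $V$ at distance less than $R$.}
\end{enumerate}

\section*{Necessity}

\paragraph{Proof of the ``only if'' part.}\label{par:only-if}
Let $f\colon M\to\RR^d$ be an isometric tubed embedding, with $\tau$ as in \S\ref{par:def}.
By a result of Herbert Federer \cite[4.8(8)]{federer}, the nearest-point projection to $f(M)$ is $2$-Lipschitz on the closed $\tfrac\tau2$-neighborhood of $f(M)$.
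If $|f(v)-f(w)|\le\tfrac\tau2$, then projecting the segment from $f(v)$ to $f(w)$ gives $|v-w|_M\le2\cdot|f(v)-f(w)|$.
Therefore distinct points of $V$ have images at distance at least $\eta=\tfrac12\cdot\min\{\tau,1\}$.

Since $f$ maps $B(x,R)$ into a Euclidean ball of radius $R$, the ball $B(x,R)$ contains at most $(1+2R/\eta)^d$ points of $V$.
By \S\ref{par:net}(i), $M$ has a growth polynomial of degree at most $d$.
\qed

\section*{Separation of distant points}

\paragraph{Lemma.}\label{par:cone}
Let $X$ be a finite metric space, and let $E$ be a set of unordered pairs of its points.
Denote by $\mu(E,\rho)$ the maximum, over $v\in X$, of the number of pairs in $E$ that meet $B(v,\rho)$.

\textit{Let $\rho,s,H>0$, and suppose that $|x-y|\ge8\rho$ for all $\{x,y\}\in E$.
Then for any function $\theta\colon X\to\RR$ there is an $\tfrac{H}{4\rho}$-Lipschitz function $\varphi\colon X\to[0,H]$ such that the set
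\[E(\varphi)=\bigl\{\,\{x,y\}\in E : |(\theta+\varphi)(x)-(\theta+\varphi)(y)|<s\,\bigr\}\]
satisfies}
\[\mu(E(\varphi),\rho)\le\tfrac{8s}{H}\cdot\mu(E,4\rho).\]

\begin{proof}
Set $\lambda=\tfrac{H}{4\rho}$.
Among all $\lambda$-Lipschitz functions $X\to[0,H]$, choose $\varphi$ for which $E(\varphi)$ has the fewest elements.

Fix $v\in X$.
For $t\in[0,H]$, let $\varphi_t(x)$ be the median of the three numbers
\[t-\lambda\cdot|x-v|,\qquad \varphi(x),\qquad t+\lambda\cdot|x-v|.\]
The function $\varphi_t$ is $\lambda$-Lipschitz, and it takes values in $[0,H]$ since $\varphi_t(x)$ lies between $t$ and $\varphi(x)$.
Say that $x$ is \emph{moved} at time $t$ if $\varphi_t(x)\ne\varphi(x)$, that is, if $|t-\varphi(x)|>\lambda\cdot|x-v|$.
A pair is moved if one of its points is.
The sets $E(\varphi)$ and $E(\varphi_t)$ contain the same unmoved pairs, so by minimality
\begin{equation}\label{eq:moved}
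\#\{\text{moved pairs in }E(\varphi)\}\le\#\{\text{moved pairs in }E(\varphi_t)\}.
\end{equation}
We integrate this inequality over $t\in[0,H]$.

A point $x\in B(v,\rho)$ is moved whenever $|t-\varphi(x)|\ge\tfrac H4$.
Hence each pair of $E(\varphi)$ that meets $B(v,\rho)$ contributes at least $\tfrac H2$ to the integral of the left side.

Points outside $B(v,4\rho)$ are never moved.
So only pairs $\{x,y\}\in E$ with $x\in B(v,4\rho)$ contribute to the right side, and for such a pair $y$ is never moved.
If the pair is moved and belongs to $E(\varphi_t)$, then one of the two numbers $t\pm\lambda\cdot|x-v|$ is within $s$ of $\theta(y)+\varphi(y)-\theta(x)$.
This restricts $t$ to two intervals of length $2s$.
Hence the integral of the right side of \eqref{eq:moved} is at most $4s\cdot\mu(E,4\rho)$.

Since $v$ is arbitrary, we get $\tfrac H2\cdot\mu(E(\varphi),\rho)\le4s\cdot\mu(E,4\rho)$.
\end{proof}

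\paragraph{Proposition.}\label{par:separation}
\textit{Let $V$ be a metric space in which every ball of radius $R\ge1$ has at most $A\cdot R^k$ points, and let $q=12k+1$.
Then there are $L>0$ and a $1$-Lipschitz map $\Phi\colon V\to(\RR^q,\|\cdot\|_\infty)$ such that}
\[|v-w|\ge L\quad\Longrightarrow\quad\|\Phi(v)-\Phi(w)\|_\infty\ge10.\]

\begin{proof}
Note that $A\ge1$.
Fix $R_0>16^q\cdot A^2$ and a finite subset $X\subset V$.
We claim that for every $R\ge R_0$ there is a $\tfrac2R$-Lipschitz map $\Phi_R\colon X\to(\RR^q,\|\cdot\|_\infty)$ such that
\begin{equation}\label{eq:scale}
|x-y|\ge R^4\quad\Longrightarrow\quad\|\Phi_R(x)-\Phi_R(y)\|_\infty\ge R.
\end{equation}
If $R^4$ exceeds the diameter of $X$, a constant map will do.
So it is enough to construct $\Phi_R$ from $\Phi_{R^2}=(\theta_1,\dots,\theta_q)$.

Let $E_0$ be the set of pairs in $X$ with $R^4\le|x-y|<R^8$, and let $\rho_i=4^{q-i}\cdot R^3$.
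We have $2\rho_0\le R^4$; in particular,
\[\mu(E_0,\rho_0)\le A\cdot R^{4k}\cdot A\cdot R^{8k}.\]
For $i=1,\dots,q$ in turn, apply \S\ref{par:cone} to $E_{i-1}$ and $\theta_i$ with $\rho=\rho_i$, $s=R$, and $H=\tfrac12R^2$.
We get $\tfrac1R$-Lipschitz functions $\varphi_i\colon X\to[0,\tfrac12R^2]$ and sets $E_i=E_{i-1}(\varphi_i)$ such that
$\mu(E_i,\rho_i)\le\tfrac{16}R\cdot\mu(E_{i-1},\rho_{i-1})$.
Thus
\[\mu(E_q,\rho_q)\le\left(\tfrac{16}{R}\right)^q\cdot A^2\cdot R^{12k}=\frac{16^q\cdot A^2}{R}<1,\]
and $E_q$ is empty.
This means that $\Phi_R=\Phi_{R^2}+(\varphi_1,\dots,\varphi_q)$ satisfies \eqref{eq:scale} on all pairs of $E_0$.
If $|x-y|\ge R^8$, then the images of $x$ and $y$ under $\Phi_R$ are at distance at least $R^2-\tfrac12R^2\ge R$.
The Lipschitz constant of $\Phi_R$ is at most $\tfrac2{R^2}+\tfrac1R\le\tfrac2R$, and the claim is proved.

Now exhaust $V$ by finite sets $X$ containing a fixed point, and translate the corresponding maps $\Phi_{R_0}$ so that they vanish at this point.
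A subsequence converges pointwise.
Its limit $\Phi$ has the stated properties with $L=R_0^4$.
\end{proof}

\section*{Uniform embeddings of charts}

\paragraph{Nash's theorem.}\label{par:nash}
Set $m=\tfrac12\cdot(n+1)\cdot(3n+14)$.
John Nash proved \cite[Theorem 2]{nash} that \textit{any closed smooth Riemannian manifold of dimension $n+1$ has a smooth isometric embedding into an arbitrarily small ball in $\RR^m$.}

A small ball in $\RR^m$ embeds isometrically in the product of $m$ circles of radius $1/\sqrt m$, and this product lies in the unit sphere $\Sph^{2m-1}\subset\RR^{2m}$.
So the target in Nash's theorem can be taken to be $\Sph^{2m-1}$.

\paragraph{Lemma.}\label{par:uniform}
Let $D\subset D'\subset\RR^n$ be the closed ball of radius $2$ and the open ball of radius $3$ centered at the origin.
The $C^j$-norm will mean the supremum of the absolute values of all partial derivatives of order at most $j$.

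\textit{Let $\mathcal G$ be a family of smooth metrics on $D'$, all at least $\tfrac12\cdot g_0$, that is bounded in each $C^j$-norm.
Then there is a constant $C$ such that every metric in $\mathcal G$ is induced on $D$ by a smooth map $u\colon D\to\Sph^{2m-1}$ with}
\begin{equation}\label{eq:good}
\|u\|_{C^2}\le C\qquad\text{and}\qquad|u(a)-u(b)|\ge|a-b|/C\quad\text{for all }a,b\in D.
\end{equation}

\begin{proof}
Otherwise there are metrics $g_1,g_2,\ldots\in\mathcal G$ such that no map inducing $g_i$ satisfies \eqref{eq:good} with $C=i$.
This property is inherited by subsequences.
By the Arzel\`a--Ascoli theorem, we may assume that $g_i$ converges in each $C^j$-norm to a metric $g_\infty\ge\tfrac12\cdot g_0$.

Choose smooth functions $\beta_i\colon\RR\to[0,1]$ with disjoint compact supports and $\beta_i(\tfrac1i)=1$.
Passing to a further subsequence of the metrics, we may assume that
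\[\|\beta_i\|_{C^i}\cdot\|g_i-g_\infty\|_{C^i}\le2^{-i}.\]
Then the series
\[\hat g=\dd t^2+g_\infty+\sum_i\beta_i(t)\cdot(g_i-g_\infty)\]
converges in each $C^j$-norm on $D'\times\RR$.
On every slice $t=\mathrm{const}$ it gives a convex combination of $g_\infty$ and one of the $g_i$.
So $\hat g$ is a smooth Riemannian metric, and it equals $g_i$ on the slice $t=\tfrac1i$.

Using a cutoff function, choose a metric on $\Sph^{n+1}=\RR^{n+1}\cup\{\infty\}$ that agrees with $\hat g$ on $D\times[0,1]$.
By \S\ref{par:nash}, it is induced by a smooth embedding $\hat u\colon\Sph^{n+1}\to\Sph^{2m-1}$.
On the compact set $D\times[0,1]$, the embedding $\hat u$ is bi-Lipschitz and has finite $C^2$-norm.
Hence the maps $a\mapsto\hat u(a,\tfrac1i)$, which induce $g_i$, satisfy \eqref{eq:good} with one constant $C$.
For $i\ge C$ this is a contradiction.
\end{proof}

\section*{Assembling the embedding}

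\paragraph{The map.}\label{par:formula}
Suppose that $M$ has a growth polynomial of degree $k$.
By \S\ref{par:net}(i), the proposition in \S\ref{par:separation} applies to the net $V$;
let $\Phi\colon V\to\RR^q$ and $L$ be as there.

We color $V$ twice, using \S\ref{par:net}(iii).
First, split $V$ into subsets $V_1,\dots,V_N$ so that the balls $B_v=B(v,2)$ with centers in the same subset are disjoint.
Second, choose labels $\zeta_v$ from a finite subset of the unit circle in $\RR^2$ so that $\zeta_v\ne\zeta_w$ whenever $0<|v-w|_M<L$.
(The number of labels will not affect the dimension.)

Take a smooth function $\chi\colon\RR\to[0,1]$ that equals $1$ on $(-\infty,1]$ and $0$ on $[\tfrac32,\infty)$.
For $v\in V$, set
\[\chi_v(x)=\chi(|x-v|_M),\qquad\psi_v=\chi_v\cdot\Bigl(\sum_{w\in V}\chi_w^2\Bigr)^{-1/2}.\]
The sum lies between $1$ and $N$, and locally it has at most $N$ nonzero terms.
So the functions $\psi_v$ form a uniformly smooth family.
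Moreover, $\psi_v$ has compact support in $B_v$, $\psi_v\ge1/\sqrt N$ on $B(v,1)$, and $\sum\psi_v^2=1$.

Define $F=\sum\psi_v^2\cdot\Phi(v)$.
On $B_v$ we have
\[F-\Phi(v)=\sum_{|w-v|_M<4}\psi_w^2\cdot(\Phi(w)-\Phi(v)).\]
Therefore $\dd F$ is uniformly smooth, and
\begin{equation}\label{eq:F}
\|F-\Phi(v)\|_\infty\le4\quad\text{on }B_v.
\end{equation}

Write $(\dd F)^2$ for the tensor induced on $M$ by $F$, and likewise for other maps.
The tensor $h=(\dd F)^2+2\cdot\sum(\dd\psi_v)^2$ is uniformly smooth.
Choose $\eps>0$ so small that
\[\tilde g=\eps^{-2}\cdot g-h\ge g.\]
The expressions of $\tilde g$ in the normal charts centered at points of $V$ form a family as in \S\ref{par:uniform}.
Thus we get smooth maps $u_v\colon B_v\to\Sph^{2m-1}$ that induce $\tilde g$, have uniformly bounded first and second derivatives, and satisfy
\begin{equation}\label{eq:u}
|u_v(x)-u_v(y)|\ge\frac{|x-y|_M}{2C}\quad\text{for }x,y\in B_v.
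\end{equation}
Put $U_v=\zeta_v\oplus u_v$, extend $\psi_v\cdot U_v$ by zero, and define
\[W_i=\sum_{v\in V_i}\psi_v\cdot U_v,\qquad f=\eps\cdot(F\oplus W_1\oplus\dots\oplus W_N).\]
The map $f$ is smooth, and its target has dimension $q+N\cdot(2m+2)$, which is the number $d$ in \S\ref{par:main}.

\paragraph{The map is an isometric embedding.}\label{par:embedding}
Since $|U_v|^2=2$, the derivatives of $U_v$ are orthogonal to $U_v$.
So $\psi_v\cdot U_v$ induces $2\cdot(\dd\psi_v)^2+\psi_v^2\cdot\tilde g$.
The terms of each $W_i$ have disjoint supports; hence
\[(\dd f)^2=\eps^2\cdot(h+\tilde g)=g.\]

Next we show that, for some $\delta>0$ and all $x,y\in M$,
\begin{equation}\label{eq:lower}
|f(x)-f(y)|\ge\delta\cdot\min\{1,|x-y|_M\}.
\end{equation}
Choose $i$ and $v\in V_i$ with $x\in B(v,1)$.
If $W_i(y)=0$, then $|W_i(x)-W_i(y)|\ge1/\sqrt N$, which suffices.
Otherwise $y\in B_w$ for some $w\in V_i$.
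For vectors $a,b$ of equal length and numbers $s,t\ge0$ we have
\[s\cdot|a-b|\le|sa-tb|+|t-s|\cdot|b|\le2\cdot|sa-tb|.\]
Taking $s=\psi_v(x)$, $t=\psi_w(y)$, $a=U_v(x)$, and $b=U_w(y)$, we get
\[|W_i(x)-W_i(y)|\ge\tfrac1{2\sqrt N}\cdot|U_v(x)-U_w(y)|.\]
Now there are three cases.
\begin{itemize}
\item If $w=v$, apply \eqref{eq:u}.
\item If $0<|v-w|_M<L$, then $|U_v(x)-U_w(y)|\ge|\zeta_v-\zeta_w|$, which is at least the smallest distance between distinct labels.
\item If $|v-w|_M\ge L$, then $|F(x)-F(y)|\ge10-4-4$ by \eqref{eq:F}.
\end{itemize}
This proves \eqref{eq:lower}.
Consequently $f$ is injective and its inverse is uniformly continuous.
Since $M$ is complete, $f$ is an embedding with closed image.

\paragraph{The embedding is tubed.}\label{par:tube}
It remains to make a standard estimate of the reach; compare \cite[4.18]{federer}.
By the product rule, the second covariant derivative of $f$ is bounded.
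So there is $K>0$ such that $|(f\circ\gamma)''|\le K$ for every unit-speed geodesic $\gamma$.

Let $z\in\RR^d$ lie at distance $r<\min\{\delta/2,\delta^2/K\}$ from $f(M)$, and let $f(x)$ and $f(y)$ be nearest points to $z$.
Set $\ell=|x-y|_M$.
Since $|f(x)-f(y)|<\delta$, inequality \eqref{eq:lower} gives $|f(x)-f(y)|\ge\delta\cdot\ell$.
By Taylor's formula along a shortest path from $x$ to $y$, the vector $f(y)-f(x)$ differs by at most $\tfrac12\cdot K\cdot\ell^2$ from a vector tangent to $f(M)$ at $f(x)$.
The vector $z-f(x)$ is normal there, and $|z-f(x)|=|z-f(y)|=r$.
Therefore
\[\delta^2\cdot\ell^2\le|f(y)-f(x)|^2=2\cdot\langle f(y)-f(x),\,z-f(x)\rangle\le K\cdot r\cdot\ell^2.\]
As $K\cdot r<\delta^2$, we get $\ell=0$.
Thus $f$ is tubed, and the main theorem is proved.
\qed

\section*{Final remarks}

\paragraph{}
For fixed $n$, our dimension $d$ is linear in $k$, and it does not depend on the coefficients of the growth polynomial or on the bounds for the geometry.
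For $n\ge2$, the linear order cannot be improved.
Indeed, a connected $\mathbb Z^k$-cover of a closed $n$-manifold has no growth polynomial of degree less than $k$, so it requires $d\ge k$ by \S\ref{par:only-if}.

\paragraph{}
The construction in \cite{petrunin} bounds the derivatives of $f$ of all positive orders.
Ours bounds the first two, which is all that the theorem needs;
replacing $C^2$ by $C^j$ in \eqref{eq:good} extends this to any fixed order $j$.

The proof in \S\ref{par:uniform} uses bounds on all derivatives of the metric, so it does not cover the variants with finitely many bounded derivatives discussed at the end of \cite{petrunin}.
Some assumption beyond bounded curvature and positive injectivity radius is necessary:
Haoxuan Cheng \cite{cheng} constructed such metrics on $\RR^n$, $n\ge2$, that are bi-Lipschitz to the Euclidean one and have no Euclidean isometric immersion with bounded second fundamental form.

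\end{document}
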